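\documentclass[aps,onecolumn,amsmath,amssymb]{revtex4-2}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ai}{Ai}
\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Small Breathers in the Cubic Whitham Equation: Sharp Approximation and Nonexistence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Computations by Kalisch, Alejo, Corcho and Pilod indicate that the cubic Whitham equation has a two-parameter family of breathers, and leave open whether these are exact solutions. We prove that at small amplitude such a family exists up to an exponentially small residual. For every speed in $(0,1)$ outside a discrete set, and for every speed close to $1$, the order of this residual is optimal and no exact single-packet breather bifurcates from the linear waves. We also prove that no breather of the modified KdV equation is the long-wave limit of exact breathers of the cubic Whitham equation.
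\end{abstract}

\maketitle

\section{Introduction}

The subject of this article is the distinction between exact and approximate breathers in a nonlocal water-wave model. By a breather we mean a spatially localized solution which is periodic in time in a uniformly moving frame. The classical examples belong to integrable equations. In particular, the modified Korteweg-de Vries (mKdV) equation has a stable two-parameter family of them \cite{Wadati,AM}.

Kalisch, Alejo, Corcho and Pilod \cite{KACP} computed similar waves in the cubic Whitham equation. They detected no radiation and suggested that there is a two-parameter family of true breathers, while cautioning that radiation might be hidden below machine precision. Breather-like waves have since been computed in the cubic vortical Whitham equation \cite{FP} and in non-integrable perturbations of the mKdV equation \cite{HRSY}. We know of no theorem which decides whether the waves of \cite{KACP} are exact.

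More is known for local equations. Segur and Kruskal \cite{SK} argued formally that small $\phi^4$ breathers radiate beyond all orders. Denzler \cite{Denzler} and Birnir, McKean and Weinstein \cite{BMW} used first-order solvability conditions to show that the sine-Gordon family is rigid. Pulses with exponentially small tails were constructed for wave equations in \cite{GS,Lu}, and virial identities exclude breathers in certain KdV-type equations \cite{MP}. The work closest to ours is that of Gomide, Guardia, Seara and Zeng \cite{GGSZ}. For semilinear Klein-Gordon equations, they identified the exponentially small obstruction to single-bump breathers. They also showed that its coefficient, the Stokes constant, is an analytic and generically nonzero function of the nonlinearity. Their proof treats $x$ as an evolution variable, and does not apply to an equation which is nonlocal and quasilinear.

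Here we examine the question of \cite{KACP} in two small-amplitude limits. In the wave-packet limit we construct approximate breathers, determine the obstruction to their being exact, and show that it is nonzero outside a discrete set of speeds. In the long-wave limit we show that every mKdV breather is obstructed. The construction is a rigorous version of the formal wavenumber-domain method of Akylas and Yang \cite{AY}. The use of analyticity of the Stokes constant follows \cite{GGSZ}, and the study of solvability integrals at complex singularities goes back to \cite{Denzler,BMW}.

\section{The cubic Whitham equation}

The equation is
\begin{equation}\label{cWh}
\eta_t+\eta^2\eta_x+K*\eta_x=0,
\end{equation}
where $K*$ has the symbol $\sqrt{\tanh k/k}$. The dispersion relation $\omega(k)=k\sqrt{\tanh k/k}$ is odd, and for $k>0$
\[
4\omega^3\omega''=-4k^2\tanh^2k\,\sech^2k-(\tanh k-k\sech^2k)^2<0 .
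\]
Each speed $c\in(0,1)$ is therefore the group velocity $\omega'(\kappa)$ of exactly one $\kappa>0$. Put $d=\frac12\kappa^2|\omega''(\kappa)|$ and
\[
\eta=\sqrt{2d/\kappa}\;u(y,\tau),\qquad y=\kappa(x-ct),\qquad \tau=d\,t,\qquad g(k)=\frac{\omega(\kappa k)-c\kappa k}{d}.
\]
Then $u_\tau+ig(-i\partial_y)u+\frac23(u^3)_y=0$. The odd function $g$ increases on $[0,1]$ and decreases to $-\infty$ on $[1,\infty)$, with $g''(1)=-2$.

Any function of period $2\pi/\Omega$ in $\tau$ can be written as $u=U(y,\theta)$, where $\theta=y-\Omega\tau\in\mathbb T=\R/2\pi\mathbb Z$. A breather of speed $c$ is then a nonzero real solution $U\in H^2(\R\times\mathbb T)$ of
\begin{equation}\label{profile}
\E(U):=\mathcal LU+\tfrac23\partial(U^3)=0,\qquad \partial=\partial_y+\partial_\theta,\qquad \mathcal L=-\Omega\partial_\theta+ig(-i\partial).
\end{equation}
No symmetry or rate of decay is assumed. We write
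\[
U=\sum_nU_n(y)e^{in\theta},\qquad U_n(y)=\int\hat U_n(\xi)e^{i\xi y}d\xi,\qquad k=n+\xi .
\]
The symbol of $\mathcal L$ is $-iD_n(\xi)$, where $D_n(\xi)=n\Omega-g(n+\xi)$. Wave packets bifurcate formally at the frequency $g(1)$. We take
\[
\Omega=g(1)+\eps^2,
\]
for which the nonlinear Schr\"odinger approximation is $V_0=2\eps\sech(\eps y)\cos\theta$. The conserved mass $\int u^2dy$ of a breather equals $\frac1{2\pi}\iint U^2$, and for $V_0$ the latter quantity is $4\eps$.

The difficulty is that every $D_n$ has a real zero. The function $D_0$ has three simple zeros, and for $n\neq0$ there is exactly one, which is simple. Define $\rho=\rho(\kappa)>2$ by
\[
g(\rho-1)=-g(1).
\]
The zero of $D_{\mp1}$ is $\pm\rho_\eps$, where $0<\rho_\eps-\rho=O(\eps^2)$. For $|n|\ge2$ the zero lies in $|\xi|>\rho+1$.

For long waves, $\omega(k)=k-\frac16k^3+\frac{19}{360}k^5+O(k^7)$. The scaling
\begin{equation}\label{long}
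\eta(x,t)=\kappa\,u\big(\kappa(x-t),\kappa^3t/6\big),\qquad\kappa\to0,
\end{equation}
leads to the mKdV equation $u_\tau+6u^2u_y+u_{yyy}=0$, whose breathers are
\[
B_{\alpha,\beta}=2\partial_y\arctan\frac{\beta\sin\big(\alpha(y+(\alpha^2-3\beta^2)\tau)\big)}{\alpha\cosh\big(\beta(y+(3\alpha^2-\beta^2)\tau)\big)},\qquad\alpha,\beta>0 .
\]

\section{Breather solutions}

We use the norms $\|w\|_X=\sup_y\|w(y,\cdot)\|_{L^2(\mathbb T)}$ and $\|f\|_Y=\int\|f(y,\cdot)\|_{L^2(\mathbb T)}dy$. The first result gives approximate breathers with the two parameters $\kappa$ and $\eps$.

\begin{theorem}\label{T1}
There is a function $S:(0,\infty)\to\R$ with the following property. Let $I\subset(0,\infty)$ be compact. For $\kappa\in I$ and small $\eps>0$ there is a real $V\in H^\infty(\R\times\mathbb T)$ whose residual $r=\E(V)$ satisfies, uniformly on $I$,
\begin{gather}
\|V-V_0\|_\infty\le C\eps^{7/4},\qquad\|V\|_{H^2}^2\le C\eps,\qquad\|r\|_Y\le Ce^{-\pi\rho/2\eps},\label{upper}\\
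\hat r_{-1}(\rho_\eps)=\tfrac23i(\rho-1)\big(S(\kappa)+o(1)\big)e^{-\pi\rho/2\eps}\qquad(\eps\to0).\label{stokes}
\end{gather}
The exact solution $u$ with data $V(y,y)$ stays within $e^{-\rho/\eps}$ of $V(y,y-\Omega\tau)$ in $H^2(\R)$ for $|\tau|\le\eps^{-3}/C$.
\end{theorem}

\begin{theorem}\label{T2}
The function $S$ is real analytic. As $\kappa\to0$,
\[
S(\kappa)=\tfrac{19}{30}H\kappa^2+o(\kappa^2),\qquad H=4\int_0^3\frac{J_1(\xi)}{\xi}\,d\xi+6J_1'(3)-3J_1(3)\in(0.75,\,0.96),
\]
where $J_1$ is the Bessel function. Hence for each $c_0>0$, $S$ vanishes for at most finitely many speeds in $[c_0,1)$.
\end{theorem}

Where $S\ne0$, the residual cannot be removed.

\begin{theorem}\label{T3}
Let $I\subset(0,\infty)$ be a compact set on which $S\neq0$, and let $M<8$. There are $\delta,C>0$ such that the following holds for $\kappa\in I$, $0<\eps<\delta$ and all real $U$ with $\|U\|_{H^2}\le\delta$.

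(a) If $\|U-V_0\|_\infty\le\delta\eps$, then $\;e^{-\pi\rho/2\eps}\le C\big(1+\eps^{-1}\|U\|_{H^2}^2\big)\|\E(U)\|_Y$.

(b) If $\E(U)=0$ and the mass of $U$ is at most $M\eps$, then $U=0$.
\end{theorem}

By (a), the residual in \eqref{upper} is optimal up to a constant factor among profiles obeying the first two bounds there. Part (b) makes no assumption on the shape of $U$, and $8\eps$ is the mass of two packets. In the long-wave limit there are no exceptional parameters.

\begin{theorem}\label{T4}
Let $\alpha,\beta>0$. There is no sequence of solutions of \eqref{cWh}, written in the form \eqref{long} with $\kappa_j\to0$ and $u_j\in C(\R;W^{5,1}(\R))$, such that

(i) $u_j(y+L_j,\tau+\tau_j)=u_j(y,\tau)$, where $L_j\to L\in\R$ and $\tau_j\to\tau_\infty\in(0,\infty)$, and

(ii) $u_j\to B_{\alpha,\beta}$ in $W^{5,1}(\R)$, locally uniformly in $\tau$.
\end{theorem}

We prove Theorems \ref{T1} and \ref{T3} first. Theorems \ref{T2} and \ref{T4} will both follow from one residue formula.

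\subsection{Approximate breathers}

The transform of $\eps\sech\eps y$ is $W(\xi)=\frac12\sech(\pi\xi/2\eps)$. We look for $\hat V_n=W\phi_n$ with $n$ odd and $\phi_{-n}(-\xi)=\phi_n(\xi)\in\R$. Multiplication becomes the associative product $f_1\star f_2=W^{-1}(Wf_1*Wf_2)$, that is,
\[
(f_1\star f_2)(\xi)=\int\mathcal K\,f_1(\xi')f_2(\xi-\xi')\,d\xi',\qquad
\mathcal K=\tfrac12\Big(1+\tanh\frac{\pi\xi'}{2\eps}\tanh\frac{\pi(\xi-\xi')}{2\eps}\Big).
\]
For sequences, $\star$ includes convolution in $n$. The kernel satisfies
\begin{equation}\label{kernel}
0<\mathcal K\le\min\big(1,\,2e^{-\pi\operatorname{dist}(\xi',[0,\xi])/\eps}\big),\qquad|\eps\partial_\xi\mathcal K|\le\pi\mathcal K .
\end{equation}
With $h=(\xi^2+\eps^2)^{1/2}$, the transforms of $\sech^2$ and $\sech^3$ give
\[
1\star1=\xi\coth(\pi\xi/2\eps)\le|\xi|+\eps,\qquad1\star1\star1=h^2/2 .
\]
Let $\chi$ be a smooth even cutoff with $|\chi'|\le C/\eps$, equal to $1$ for $|\xi|\le\rho-2\eps$ and to $0$ for $|\xi|\ge\rho-\eps$. We solve \eqref{profile} truncated just short of the first resonance:
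\begin{equation}\label{fix}
\phi_n=\chi m_n\Phi_n,\qquad\Phi=\phi\star\phi\star\phi,\qquad m_n=\frac{2(n+\xi)}{3D_n(\xi)} .
\end{equation}

\emph{Weights.} Let $1\le\lambda\le1/(4\eps)$. Constants are independent of $\lambda$ until it is fixed below. For $\gamma\in\{\frac34,\frac54,\frac74\}$ put
\[
\zeta=\frac1{\eps+(\rho-|\xi|)_+},\qquad Z=1+\frac{(|\xi|-\rho)_+}{\eps},\qquad\nu_\gamma=h^\gamma e^{\lambda|\xi|}\zeta,\qquad Pf=\frac2{h^2}\,1\star1\star f .
\]
The weights are even and nondecreasing in $|\xi|$, and $h\le CZ$. Each weight, also when multiplied by a fixed power of $Z$, changes by a factor of at most $Ce^{|\xi-\xi'|/\eps}$ between $\xi$ and $\xi'$. By \eqref{kernel}, the part of a product of two weights coming from $\xi'\notin[0,\xi]$ is thus at most $C\eps$ times the sum of the integrands at $\xi'=0$ and $\xi'=\xi$. For $0\le\xi'\le\xi$ we have
\begin{equation}\label{key}
h(\xi-\xi')\zeta(\xi')\le Ch(\xi)Z(\xi),\qquad\zeta(\xi/2)\le CZ(\xi).
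\end{equation}
These facts give
\begin{align}
P\nu_\gamma&\le\Big(\frac2{(\gamma+1)(\gamma+2)}+\frac{C\eps}h\Big)\nu_\gamma,\label{A1}\\
1\star1\star\nu_\gamma&\le CZ\min(h,\lambda^{-1})\,h^{\gamma+1}e^{\lambda|\xi|},\label{A2}\\
(1+\nu_{3/4})\star\nu_{3/4}\star\nu_{3/4}&\le CZ^Ch^{7/2}e^{\lambda|\xi|}.\label{A3}
\end{align}
For \eqref{A1}, bound $e^{\lambda\xi'}\zeta(\xi')$ by its value at $\xi$ and integrate $(\xi-\xi'+\eps)(\xi'+\eps)^\gamma$. For \eqref{A2}, use \eqref{key} and $\int_0^\xi e^{-\lambda(\xi-\xi')}d\xi'\le\min(h,\lambda^{-1})$. For \eqref{A3}, we may take $\xi'\ge\xi/2$ in $\nu_{3/4}\star\nu_{3/4}$ by symmetry. The integrand is then at most $CZ^2h^{7/4}e^{\lambda\xi}h(\xi-\xi')^{-1/4}$, so this product is at most $CZ^2h^{5/2}e^{\lambda|\xi|}$. One more use of \eqref{key} gives \eqref{A3}. Extra powers of $Z$ in the factors only change the power of $Z$ in the result.

\emph{The linear part.} Let $|f|_\gamma=\sup(|f|+\eps|f'|)/\nu_\gamma$. We claim that $1-P$ on odd functions with norm $|\cdot|_{3/4}$, and $1-3P$ on even functions with norm $|\cdot|_{5/4}$, have uniformly bounded inverses.

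After multiplication by $W$ and Fourier inversion, $P$ becomes the compact operator $2(1-\partial_s^2)^{-1}\sech^2s$ on $L^2$, where $s=\eps y$. The kernels of $1-P$ and $1-3P$ correspond to $\sech s$ and $\sech's$, which have the excluded parities. So for $j=1,3$ and $|f|_\gamma\le1$, the equation $(1-jP)\psi=f$ has a unique solution of the same parity with $\|W\psi\|_{L^2(d\xi/\eps)}\le C\eps^\gamma$. The equation then gives $|\psi|\le C_R\nu_\gamma$ for $|\xi|\le R\eps$.

In both cases $2j/((\gamma+1)(\gamma+2))\le32/39$. For large $R$, the restriction of $jP$ to $|\xi|>R\eps$ is therefore a contraction for the norm $\sup|\psi|/\nu_\gamma$, by \eqref{A1}. It is also a contraction on $L^2(W^2d\xi)$, where its norm is $O(R^{-2})$. The two Neumann series agree, so $|\psi|\le C\nu_\gamma$ everywhere. Finally $|\eps\partial_\xi P\psi|\le CP|\psi|$ by \eqref{kernel}, which proves the claim.

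\emph{The fixed point.} Write $\phi_{\pm1}=1+\psi^e\pm\psi^o$ with $\psi^e$ even and $\psi^o$ odd, and $\phi_n=\psi_n$ for $|n|\ge3$. Let
\[
\|\psi\|=\max\Big(|\psi^o|_{3/4},\ |\psi^e|_{5/4},\ \sup_{|n|\ge3}n^2e^{|n|}|\psi_n|_{7/4}\Big).
\]
The decay $n^{-2}e^{-|n|}$ is preserved by convolution in $n$. With $\mu=\frac32h^2\chi m_1-1$, the equation for $n=1$ reads
\begin{equation}\label{n1}
(1-3P)\psi^e+(1-P)\psi^o=\mu\,(1+3P\psi^e+P\psi^o)+\chi m_1\big(3(1\star1\star\psi_3)+\Phi_1^{\rm nl}\big),
\end{equation}
where $\Phi^{\rm nl}$ collects the terms of degree two and three in $\psi$. Near $\xi=0$ we have $D_1=h^2-\frac16g'''(1)\xi^3+O(\xi^4)$, and $D_n\ge(n-1)g(1)$ when $n\ge1$ and $n+\xi\ge0$. Together with the location of the zeros of $D_n$, this shows that for $|\xi|\le\rho$
\begin{equation}\label{mult}
\mu=O(h\zeta),\qquad\mu(\xi)+\mu(-\xi)=O(h^2\zeta),\qquad\chi m_1=O(\zeta/h^2),\qquad\chi m_n=O(1)\quad(|n|\ge3).
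\end{equation}
The same bounds hold after applying $\eps\partial_\xi$.

On $|\xi|\le\rho$ we combine \eqref{mult} with \eqref{A2}, \eqref{A3} and the inequalities $h^{1/4}\le C\lambda^{-1/4}e^{\lambda|\xi|}$ and $\min(h,\lambda^{-1})\le(h/\lambda)^{1/2}$. For example, $\mu P\psi^o$ and $\chi m_1(1\star1\star\psi_3)$ are both bounded by $C\lambda^{-1/2}\|\psi\|\nu_{5/4}$. On $|\xi|>\rho$ the right side of \eqref{n1} is $-1-3P\psi^e-P\psi^o$, and there $P\nu_\gamma\le C\lambda^{-1}\nu_\gamma$ by \eqref{A2}. Derivatives are handled by \eqref{kernel}.

After inverting the left side of \eqref{n1}, the system \eqref{fix} becomes $\psi=\mathcal T(\psi)$. We have shown that $\|\mathcal T(0)\|\le C\lambda^{-1/4}$, and that $\mathcal T$ has Lipschitz constant $C(\lambda^{-1/2}+r_0)$ on the ball of radius $r_0\le1$. Fixing $r_0$ small and then $\lambda$ large, we obtain a unique solution in this ball.

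\emph{The residual.} We have $\|V-V_0\|_\infty\le C\int WZ\nu_{3/4}\,d\xi\le C\eps^{7/4}$. Since $\hat V_n$ is supported in $|\xi|\le\rho$ and decays exponentially in $n$, every derivative of $V$ is $O(\eps)$ in $L^\infty$ and $O(\eps^{1/2})$ in $L^2$. The residual
\[
\hat r_n=\tfrac23i(n+\xi)(1-\chi)W\Phi_n
\]
is supported in $|\xi|\ge\rho-2\eps$. By \eqref{A2} and \eqref{A3},
\[
|\hat r_n|+\eps|\hat r_n'|\le Ce^{-|n|}e^{-\pi\rho/2\eps}e^{-||\xi|-\rho|/\eps}.
\]
The inequality $\|r_n\|_{L^1}^2\le C\|\hat r_n\|_{L^2}\|\hat r_n'\|_{L^2}$ completes the proof of \eqref{upper}.

For the initial-value problem, the usual $H^2(\R)$ energy estimate for $w=u-V$ is
\[
\tfrac{d}{d\tau}\|w\|_{H^2}\le C(\eps+\|w\|_{H^2})^2\|w\|_{H^2}+Ce^{-\pi\rho/2\eps}.
\]
Since $\pi/2>1$, local well-posedness in $H^2$ and Gronwall's inequality give the last assertion of Theorem \ref{T1}.

\emph{The limit $\eps\to0$.} The kernel $\mathcal K$ tends to the indicator function of $[0,\xi]$. The same contraction argument applies with $\eps=0$ and $\chi=1$ on $|\xi|<\rho$, where \eqref{A1} alone inverts the linear part. It gives a solution of the Volterra system
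\begin{equation}\label{volterra}
\phi_n=m_n\Phi_n,\qquad\phi_{\pm1}(0)=1,\qquad(f_1\star f_2)(\xi)=\int_0^\xi f_1(\xi')f_2(\xi-\xi')\,d\xi'\qquad(0<\xi<\rho),
\end{equation}
which does not change when $\lambda$ is increased. We define
\[
S(\kappa)=\Phi_{-1}(\rho),
\]
which is finite by \eqref{A2} and \eqref{A3}.

Let $(\kappa_j,\eps_j)\to(\kappa,0)$, and let $e$ be the componentwise pointwise upper limit of $|\psi^{(j)}-\psi|$ on $0<|\xi|<\rho$. Subtracting the equations and using Fatou's lemma gives $\|e\|\le(\frac{32}{39}+C\lambda^{-1/2}+Cr_0)\|e\|$, so $e=0$. It follows that $\phi^{(j)}\star\phi^{(j)}$ converges locally uniformly on $(0,\rho)$. In the integral for $\phi^{(j)}\star(\phi^{(j)}\star\phi^{(j)})$ at $\rho_{\eps_j}$, the integrand is uniformly bounded near $\xi'=\rho$ by \eqref{key}, and is at most logarithmic near $\xi'=0$. Hence $\Phi^{(j)}_{-1}(\rho_{\eps_j})\to S(\kappa)$ by dominated convergence. This proves \eqref{stokes} and Theorem \ref{T1}.

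\subsection{The obstruction}

Let $\chi_0$ be smooth and even, with values in $[0,1]$, supported in $(-\frac12,\frac12)$ and equal to $1$ on $[-\frac14,\frac14]$. Let $\Pi$ be the multiplier equal to $\chi_0(\xi)$ for $n=\pm1$ and to zero otherwise. Put
\[
[b]=\|b\|_\infty+\int\sup_\theta(|b|+|\partial b|)\,dy .
\]
Sobolev's inequality gives $[U_1U_2]\le C\|U_1\|_{H^2}\|U_2\|_{H^2}$. The following estimate loses no derivative. Its high-frequency part is a flux argument of the kind used by Kato \cite{Kato}.

\begin{lemma}\label{L1}
Let $w\in H^1$ and $b\in H^2$ be real, and let $\mathcal Lw+\partial(bw)=f\in Y$. If $\eps$ and $[b]$ are small, then, uniformly for $\kappa\in I$,
\[
\|(1-\Pi)w\|_X\le C\big([b]\|w\|_X+\|f\|_Y\big).
\]
\end{lemma}

\emph{Proof.} Write $w=w^\flat+w^\sharp$ with $w^\flat=\chi_0(k/R)w$ and $R$ large. The equation is
\begin{equation}\label{lin}
D_n\hat w_n=k\,\widehat{(bw)}_n+i\hat f_n .
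\end{equation}
For $j=0,1$, the symbols $(1-\Pi)\chi_0(k/R)k^j/D_n$ are supported in $|k|\le R$ and are $O(1/|n|)$ for large $|n|$. For the remaining $n$ they are smooth apart from finitely many simple poles, uniformly as $\eps\to0$. At a pole $\xi_0$, replace $(\xi-\xi_0)^{-1}$ by $(\xi-\xi_0+i\sigma)^{-1}$, whose inverse transform is bounded independently of $\sigma$. We may let $\sigma\to0$ because $\hat w_n\in L^2$. Each harmonic thus obeys an $L^1\to L^\infty$ bound which is uniform in $n$. Minkowski's inequality gives the estimate for $(1-\Pi)w^\flat$.

In the variables $(y,\tau)$ we have $\partial=\partial_y$, and
\[
w^\sharp_\tau-c_1w^\sharp_y+K_R*w^\sharp+(bw^\sharp)_y=f^\sharp,\qquad c_1=c\kappa/d>0 .
\]
Here $K_R*$ has the symbol $i\omega(\kappa k)(1-\chi_0(2k/R))/d$, and
\[
f^\sharp=(1-\chi_0(k/R))f+\chi_0(k/R)\partial(bw)-\partial(bw^\flat),\qquad\|f^\sharp\|_Y\le C_R\big([b]\|w\|_X+\|f\|_Y\big).
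\]
The kernel $K_R$ is odd, and its symbol has order $\frac12$. Its dyadic piece at frequency $2^l$ has first absolute moment $O(2^{-l/2})$, so these moments add up to $O(R^{-1/2})$.

Multiply by $w^\sharp$ and integrate over $y>y_0$ and one period in $\tau$. By oddness, only pairs of points on opposite sides of $y_0$ contribute to the convolution term. Therefore
\[
\tfrac12\int(c_1-b)\,w^\sharp(y_0,\tau)^2d\tau\le C(R^{-1/2}+[b])\|w^\sharp\|_X^2+C\|f^\sharp\|_Y\|w^\sharp\|_X .
\]
Take the supremum over $y_0$ and fix $R$ large. \hfill$\square$

\medskip
For the remaining modes put $s=\eps y$ and $A[w](s)=\eps^{-1}(\Pi w)_1(s/\eps)$. By \eqref{lin},
\begin{equation}\label{low}
A[w]=\eps^{-3}\big(G_1*(bw)_1+iG_0*f_1\big),
\end{equation}
where the convolutions are in $s$ and $G_j$ has the symbol $\eps^2\chi_0(\xi)(1+\xi)^j/D_1(\xi)$ at $\xi=\eps\xi_1$. This symbol tends to $(1+\xi_1^2)^{-1}$ together with its $\xi_1$-derivative, and both are $O((1+\xi_1^2)^{-1})$. Hence $G_j\to G=\frac12e^{-|s|}$ in $L^1\cap H^1$.

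\medskip
\emph{Proof of Theorem \ref{T3}(a).} Here $o(1)$ refers to $\delta\to0$. Let $f=\E(U)$, which we may assume to lie in $Y$. Put $w=U-V$ and $A=A[w]$. Both $A[U]$ and $A[V]$ are uniformly close to $\sech s$. By the implicit function theorem, a translation of $U$ by $o(1)$ in $(s,\theta)$ arranges that
\begin{equation}\label{orth}
\operatorname{Re}\int A\sech's\,ds=\operatorname{Im}\int A\sech s\,ds=0 .
\end{equation}
We have $\mathcal Lw+\partial(bw)=f-r$, where $b=\frac23(U^2+UV+V^2)$ satisfies
\[
\|b-2V_0^2\|_\infty=o(\eps^2),\qquad[b]\le C(\|U\|_{H^2}^2+\eps)=o(1).
\]
Since $\Pi r=0$, formula \eqref{low} gives
\[
\eps\big\|A-2G*\big(\sech^2s\,(2A+\bar A)\big)\big\|_\infty\le o(1)\|w\|_X+C\|(1-\Pi)w\|_X+C\eps^{-1}\|f\|_Y .
\]
The operator on the left is a compact perturbation of the identity on bounded continuous functions. Its kernel is the real span of $\sech's$ and $i\sech s$, so it is bounded below under \eqref{orth}. Together with Lemma \ref{L1} this yields
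\[
\|w\|_X\le C\big(\|r\|_Y+\eps^{-1}\|f\|_Y\big).
\]
Now consider \eqref{lin} for $n=-1$, with $f-r$ in place of $f$. Its right side is continuous, and it must vanish at $\rho_\eps$ because $\hat w_{-1}\in L^2$. Thus
\[
|\hat r_{-1}(\rho_\eps)|\le C\|f\|_Y+C[b]\|w\|_X\le C(1+\eps^{-1}[b])\|f\|_Y+o(1)\|r\|_Y .
\]
By \eqref{upper}, \eqref{stokes} and $\min_I|S|>0$, the last term can be absorbed on the left. \hfill$\square$

\medskip
\emph{Proof of Theorem \ref{T3}(b).} Suppose there is a sequence of nonzero solutions of mass at most $M\eps$, with $\eps\to0$ and $\|U\|_{H^2}\to0$. Let $A=A[U]$ and $a=\|A\|_\infty$. The mass bound gives $\|A\|_{L^2}^2\le M/2<4$. Apply Lemma \ref{L1} with $(w,b)=(U,\frac23U^2)$ and with $(w,b)=(\partial_\theta U,2U^2)$. Sobolev's inequality in $\theta$ shows that $a>0$ and that
\[
U/\eps=Ae^{i\theta}+\bar Ae^{-i\theta}+o(a)\quad\text{uniformly}.
\]
By \eqref{low}, $A=\frac23G_1*((U/\eps)^3)_1$. Hence $a\le Ca^3$, and $a$ is bounded below. The cubic term has $L^1(ds)$ norm at most $Ca$, and $G_1$ is bounded in $H^1$. So $|A(s)-A(s')|\le Ca|s-s'|^{1/2}$, which implies $a\le C\|A\|_{L^2}\le C$.

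Every sequence of translates of $A$ now has a locally uniformly convergent subsequence. The limit is an $L^2$ solution of $A''=A-2|A|^2A$. It is therefore zero or $e^{i\theta_0}\sech(s-s_0)$, which has squared norm $2$. Centering near a maximum of $|A|$ gives a nonzero limit. If the convergence were not uniform on $\R$, a second nonzero limit would occur at diverging distance, contradicting $M/2<4$. After a translation we thus have $\|U-V_0\|_\infty=o(\eps)$, and (a) gives $\E(U)\ne0$, a contradiction. \hfill$\square$

\subsection{A residue formula}

From here on, $x$ and $t$ denote the possibly complex variables of the mKdV equation in the form
\begin{equation}\label{mkdv}
v_t=v_{xxx}-6v^2v_x .
\end{equation}
For $a_1^2\neq a_2^2$ let $\vartheta_1=a_1(x+(a_1^2+3a_2^2)t)+\mathrm{const}$ and $\vartheta_2=a_2(x+(3a_1^2+a_2^2)t)$. Put
\begin{gather*}
f_\pm=\frac{\sinh\vartheta_1}{a_1}\pm\frac{\sinh\vartheta_2}{a_2},\qquad T=2\partial_x\log f_-,\qquad N=(a_1^2-a_2^2)\frac{f_+}{f_-},\qquad v=\frac{N_x}N,\qquad q=-T_x,\\
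E=e^{px+p^3t},\qquad\varphi=E^{1/2}(p^2-Tp+N).
\end{gather*}
The function $\varphi$ is the Darboux-Crum transform of $4E^{1/2}$ with the seeds $\sinh\frac12(\vartheta_1\pm\vartheta_2)$. It therefore solves the KdV Lax pair \cite{MS}
\begin{equation}\label{lax}
\varphi_{xx}=(q+p^2/4)\varphi,\qquad\varphi_t=(p^2-2q)\varphi_x+q_x\varphi .
\end{equation}
The case $p=0$ shows that $q=v^2+v_x$ and that $\Lambda=\log N$ solves $\Lambda_t=\Lambda_{xxx}-2\Lambda_x^3$. Hence $v$ solves \eqref{mkdv}. Let $\tilde\varphi$ be obtained from $\varphi$ by exchanging $f_+$ and $f_-$. Comparing powers of $p$ gives
\begin{equation}\label{zs}
\varphi_x=v\varphi+\tfrac p2\tilde\varphi,\qquad\tilde\varphi_x=-v\tilde\varphi+\tfrac p2\varphi .
\end{equation}
By \eqref{lax} and \eqref{zs}, the squared eigenfunction $\Psi=-\frac p2\varphi\tilde\varphi=\varphi(v\varphi-\varphi_x)$ satisfies
\begin{equation}\label{adj}
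\Psi_t=\Psi_{xxx}-6v^2\Psi_x .
\end{equation}
This is the adjoint of the linearization of \eqref{mkdv}, and also the linearization of the equation for $\Lambda$. Define
\[
\Delta(p)=\big(p^2-(a_1+a_2)^2\big)\big(p^2-(a_1-a_2)^2\big)=:p^4-\sigma_1p^2+\sigma_0 .
\]
We include the limiting case $a_1=0$, in which $\sinh\vartheta_1/a_1$ is replaced by $x+3a_2^2t$.

\begin{lemma}\label{L2}
Let $\Gamma$ be a path in $\{f_+=0,\ f_-\ne0\}$ whose endpoints differ by a common period of $f_\pm$ and $E$. Then
\[
\int_\Gamma\Res_x(\Psi\,\partial_x^5v)\,dt=p\Delta(p)\,\mathcal I,\qquad\mathcal I=\int_\Gamma E\,(T-p)^2\,\frac{dT}T .
\]
The integral on the left vanishes if $\partial_x^5v$ is replaced by $v_x$, $v_{xxx}$ or $v_t$.
\end{lemma}

\emph{Proof.} The Wronskian of $\varphi(p)$ and $\varphi(-p)$ does not depend on $x$. Evaluating it at infinity gives
\[
(p^2+N)^2-T^2p^2+2q(p^2+N)+2TN_x=\Delta(p).
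\]
Where $N=0$, we thus have $2q=T^2-\sigma_1$ and $2TN_x=\sigma_0\ne0$. In particular the zero $x_*(t)$ of $N$ is simple. Comparing powers of $p$ in \eqref{lax} gives $N_x=-qT-q_x$, and at $x_*$ also $N_t=-2qN_x$ and $T_t=2q^2+q_xT$. With a dot for the derivative along $x_*(t)$, it follows that
\begin{equation}\label{pole}
\dot x_*=T^2-\sigma_1,\qquad\dot T=-\tfrac12\Delta(T),\qquad\dot E=p(p^2+T^2-\sigma_1)E .
\end{equation}

Put $s=x-x_*$ and $\Lambda=\log s+\ell+O(s)$. Since $e^\ell=\sigma_0/2T$, we have $\dot\ell=-\dot T/T$. The equation for $\Lambda$ alone forces $v=s^{-1}+v_1s+v_2s^2+\cdots$, with
\[
\dot x_*=6v_1,\qquad\dot\ell=-4v_2,\qquad12v_4=\dot v_1+12v_1v_2 .
\]
Consequently
\[
\Res v^2=0,\qquad\Res v_x^2=-\Res v^4=\dot\ell,\qquad\Res v_{xx}^2=48v_4=4\dot v_1-2\dot x_*\dot\ell .
\]
By \eqref{adj}, these algebraic identities may be linearized in the direction $\delta\Lambda=\Psi=\Psi_{-1}s^{-1}+\Psi_0+\cdots$, for which $\delta x_*=-\Psi_{-1}$ and $\delta\ell=\Psi_0$. Integration by parts under the residue shows that $\Res\Psi v_x$, $\Res\Psi v_{xxx}$ and $\Res\Psi(v^3)_x$ are derivatives of periodic functions. This proves the last assertion. Modulo such derivatives,
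\[
\Res\Psi\partial_x^5v=-\tfrac12\delta\Res v_{xx}^2\equiv\delta(\dot x_*\dot\ell)\equiv-\dot\Psi_{-1}\dot\ell-\ddot x_*\Psi_0=(\dot\Psi_{-1}-2T^2\Psi_0)\,\dot T/T .
\]
At the pole,
\[
\Psi_{-1}=\varphi^2=Ep^2(p-T)^2,\qquad\Psi_0=\varphi\varphi_x=\tfrac12Ep(p-T)\big[p^2(p-T)+p(T^2-\sigma_1)+\sigma_0/T\big].
\]
Inserting \eqref{pole} gives $\dot\Psi_{-1}-2T^2\Psi_0=p\Delta(p)E(p-T)^2$. \hfill$\square$

\medskip
We will apply the lemma to double integrals. The integral of a meromorphic two-form over a small tube around a cycle in the smooth part of its polar curve does not depend on the transversal discs forming the tube \cite{Leray}. Residues may thus be taken at fixed $t$ instead of fixed $\vartheta_2$.

\subsection{The Stokes constant}

We now prove Theorem \ref{T2}. Throughout this subsection $\eps=0$.

\emph{Analyticity.} The root $\rho(\kappa)$ is simple and hence analytic. Replace $\phi(\xi)$ by $\phi(\rho\xi/3)$. Then \eqref{volterra} is posed on the fixed interval $[0,3)$, with multipliers $(\rho/3)^2m_n(\rho\xi/3)$. The function $\omega$ is holomorphic and $O(1+|k|^{1/2})$ in $|\operatorname{Im}k|<1+|\operatorname{Re}k|$. So these multipliers extend holomorphically to complex $\kappa$ near any positive value, with the bounds \eqref{mult}. The fixed point is a uniform limit of holomorphic iterates, and $S$ is analytic.

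\emph{The solution at $\kappa=0$.} The expansion of $\omega$ gives
\[
g=k-\tfrac13k^3+\kappa^2g_1(k)+O\big(\kappa^4(1+|k|)^7\big),\qquad g_1=\tfrac{19}{180}\big(k^5-\tfrac{10}3k^3+5k\big).
\]
Thus $\rho$ is analytic in $\kappa^2$ with $\rho(0)=3$, and $3D^0_n=k^3-(n+3\xi)$. The bounds \eqref{mult} hold uniformly down to $\kappa=0$.

Take $a_1=0$ and $a_2=1$, so that $f_\pm=z\pm\sinh\vartheta$ with $z=x+3t$ and $\vartheta=x+t$. For functions which are $2\pi i$-periodic in $\vartheta$, and holomorphic and vanishing at $z=\infty$, define the Borel transform
\[
(\mathcal BF)_n(\xi)=-\frac1{(2\pi i)^2}\int_1^{1+2\pi i}\oint_{|z|=R}F\,e^{-n\vartheta-\xi z}\,dz\,d\vartheta,\qquad R\text{ large}.
\]
It maps $(-z)^{-j-1}e^{in\vartheta}$ to $\xi^j/j!$ in the component $n$. Hence it turns products into $\star$, $\partial_x$ into $k$, and $\partial_t$ into $n+3\xi$. Equation \eqref{mkdv} becomes \eqref{volterra} at $\kappa=0$, and we obtain the solution
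\[
\phi^0_n=-(\mathcal Bv)_n=2(n+\xi)J_n(\xi)/\xi\qquad(n\text{ odd}).
\]
It lies in the contraction ball for large $\lambda$, so it is the fixed point. Since it is regular at $\xi=3$, we have $\Phi^0_{-1}(3)=0$.

\emph{The first variation.} For $|n|\ge3$ the rescaled multipliers differ from their limits by $O(\kappa^2n^4)$, while $\Phi_n^0$ decays factorially in $n$. For $n=\pm1$ the differences obey \eqref{mult} with an extra factor $\kappa^2$. Therefore the rescaled solution satisfies $\|\phi-\phi^0\|=O(\kappa^2)$.

Along a subsequence, $\kappa^{-2}(\phi-\phi^0)$ has a weak-$*$ limit $\phi^1=O(1/(3-\xi))$. Since $\phi^0\star\phi^0=O(\xi)$, the quotient $\kappa^{-2}(\Phi-\Phi^0)$ converges at every point of $[0,3]$ to the continuous function $\Phi^1=3\phi^0\star\phi^0\star\phi^1$. In particular $S/\kappa^2\to S_1:=\Phi^1_{-1}(3)$. Undoing the rescaling changes $\phi^1$ by a multiple of the regular function $\xi\partial_\xi\phi^0$. The result, which we call $w$, satisfies
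\begin{equation}\label{var}
3D^0_nw_n-6k(\phi^0\star\phi^0\star w)_n=3\big(g_1(k)-ng_1(1)\big)\phi_n^0=(\mathcal BF)_n,\qquad\lim_{\xi\uparrow3}D^0_{-1}w_{-1}=\tfrac43S_1 .
\end{equation}
Here $F$ is $-\frac{19}{60}\partial_x^5v$ plus a combination of $v_x$, $v_{xxx}$ and $v_t$. The limit in \eqref{var} holds because the rescaled multiplier has a simple pole at the fixed point $\xi=3$, where $\Phi^0_{-1}$ vanishes.

Choose $p=-2$. Then $E=e^{\vartheta-3z}$, $p\Delta(p)=-18$ and $\Psi/E=9+O(1/z)$. Equation \eqref{adj} gives Green's identity
\[
\Psi\big(w_{xxx}-w_t-6(v^2w)_x\big)=-(\Psi w)_t+\big(\Psi w_{xx}-\Psi_xw_x+\Psi_{xx}w-6v^2\Psi w\big)_x .
\]
After division by $E$ it rests only on the Leibniz rule. It therefore holds for the sequence $w$, with products read as $\star$ and constants acting as scalars. For $n=-1$ the two outer derivatives become multiplication by $3(\xi-3)$ and $\xi-3$. Convolutions with $w$ grow at most logarithmically as $\xi\uparrow3$, so only the constant term $9$ of $\Psi/E$ survives on the right. It contributes $27D^0_{-1}w_{-1}$. Hence
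\[
36S_1=\mathcal B(F\Psi/E)_{-1}(3)=-\frac1{(2\pi i)^2}\int\!\!\oint\Psi F\,dz\,d\vartheta .
\]
The poles $f_+=0$ and $f_-=0$ contribute equally, since $\vartheta\mapsto\vartheta+i\pi$ exchanges them and preserves $\Psi F$. Using $dz\wedge d\vartheta=-2\,dx\wedge dt$ and Lemma \ref{L2}, we find
\[
S_1=\frac{19}{30}\,\frac{\mathcal I}{2\pi i}.
\]
This value does not depend on the subsequence.

\emph{Evaluation.} On $f_+=0$ we have $T=\tanh(\vartheta/2)$ and $E=e^{\vartheta+3\sinh\vartheta}$, and
\[
E(T+2)^2\frac{dT}T=E\,(4\coth\vartheta-6\sinh\vartheta+3)\,d\vartheta+d\big[E\,(\tfrac12T^2+2T-\tfrac12)\big].
\]
The mean of $e^{\vartheta+\xi\sinh\vartheta}$ over a period is $-J_1(\xi)$. With an extra factor $\sinh\vartheta$ the mean is $-J_1'(\xi)$. With the factor $\coth\vartheta$ it vanishes at $\xi=0$ and has derivative $J_1(\xi)/\xi$. Thus $\mathcal I=2\pi iH$. Finally,
\[
H=\sum_{j\ge0}(-1)^j\frac{(3/2)^{2j+1}}{j!\,(j+1)!}\Big(\frac4{2j+1}+4j-1\Big).
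\]
The terms decrease in modulus from $j=1$ on. The partial sums through $j=3$ and $j=4$ give $0.75<H<0.96$. \hfill$\square$

\subsection{Long waves}

We prove Theorem \ref{T4} by contradiction. The functions $v_j(x,t)=iu_j(x,-t)$ solve \eqref{mkdv} with the extra term $\kappa_j^2\mathcal M_j\partial_x^5v_j$ on the right. Here $\mathcal M_j$ has the symbol $\mathcal M(\kappa_jk)$, where $\mathcal M(k)=6(\omega(k)-k+k^3/6)/k^5$. Since $\mathcal M\in H^1$, its kernel is integrable, and $\mathcal M_j\to\frac{19}{60}$ strongly on $L^1$. The limit of $v_j$ is the solution $v$ of Lemma \ref{L2} with
\[
a_1=\beta,\qquad a_2=i\alpha,\qquad\operatorname{Im}\vartheta_1=-\pi/2,\qquad\vartheta_2=i\theta .
\]
For $p=ik$ with $k$ real, $E$ is a constant multiple of $e^{i\xi\vartheta_1/\beta+in\theta}$, where
\[
n=-\frac{k^3+(\beta^2-3\alpha^2)k}{2\alpha(\alpha^2+\beta^2)},\qquad\xi=k-n\alpha .
\]
We consider the arbitrarily large $k>0$ for which $n$ is an odd integer.

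\emph{A solvability condition.} We follow the evolution of the scattering data, as in \cite{KN}. For a potential in $L^1$, let $(\varphi^\pm,\tilde\varphi^\pm)$ be the solutions of \eqref{zs} asymptotic to $e^{px/2}(1,1)$ at $\pm\infty$. Let $\mathfrak b=\varphi^-\tilde\varphi^+-\tilde\varphi^-\varphi^+$. By their Volterra series, these solutions depend analytically in $L^\infty$ on $v\in L^1$, and
\[
\mathfrak b'(v)w=\int w\,(\varphi^-\tilde\varphi^++\tilde\varphi^-\varphi^+)\,dx .
\]
The linear evolution of the scattering data under \eqref{mkdv} is the identity $\mathfrak b'(v)(v_{xxx}-6v^2v_x)=-p^3\mathfrak b(v)$ \cite{AKNS}. It extends from Schwartz functions to $W^{3,1}$ by density. Therefore
\begin{equation}\label{scatter}
\frac d{dt}\big(e^{p^3t}\mathfrak b(v_j)\big)=\kappa_j^2e^{p^3t}\,\mathfrak b'(v_j)\mathcal M_j\partial_x^5v_j .
\end{equation}
By (i), $\mathfrak b(v_j(\tau_j))=e^{-pL_j}\mathfrak b(v_j(0))$. So the integral of \eqref{scatter} over $[0,\tau_j]$ vanishes whenever $k^3\tau_j+kL_j\in2\pi\mathbb Z$.

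The shift $(-L,\tau_\infty)$ preserves $v$. It must fix $\vartheta_1$ and change $\theta$ by a nonzero multiple of $2\pi$, so it preserves $E$. Thus $k^3\tau_\infty+kL\in2\pi\mathbb Z$ for our values of $k$. If $k$ is large it is a simple root of this condition, and hence a limit of roots for $(L_j,\tau_j)$. Divide the integral of \eqref{scatter} by $\kappa_j^2$ and let $j\to\infty$. For the breather, $e^{p^3t}\mathfrak b'(v)$ has the kernel $-4\Psi/(p\Delta(p))$. We obtain
\begin{equation}\label{mel}
\int_0^{2\pi}\!\int_{\operatorname{Im}\vartheta_1=-\pi/2}\Psi\,\partial_x^5v\;d\vartheta_1\,d\theta=0 .
\end{equation}

\emph{Reduction to $\mathcal I$.} Move $\theta$ slightly off the real axis. The shift $\vartheta_1\mapsto\vartheta_1+i\pi$ multiplies the integrand by $-e^{-\pi\xi/\beta}$. The strip $|\operatorname{Im}\vartheta_1|<\pi/2$ contains one zero of $f_+$ and one of $f_-$. They contribute equally, as the shift $\theta\mapsto\theta+\pi$ shows. Hence \eqref{mel} and Lemma \ref{L2} imply $\mathcal I=0$ for all our large values of $k$.

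On $f_+=0$ with $\theta$ real,
\[
T=\frac{\alpha\cos\theta-\sqrt{\alpha^2+\beta^2\sin^2\theta}}{\sin\theta},\qquad\Delta(T)=|T^2-(\beta+i\alpha)^2|^2>0 .
\]
This function of $\theta$ has one simple zero and one simple pole, and by \eqref{pole} it has no critical point. It is thus an analytic diffeomorphism of $\mathbb T$ onto $\R\cup\{\infty\}$. We choose the sign of $\operatorname{Im}\theta$ so that $\Gamma$ lies in $\operatorname{Im}T>0$. The function $E$ is holomorphic in $T$ in a fixed neighborhood of $\R\cup\{\infty\}$. It has constant modulus on $\R$, and by \eqref{pole}
\begin{equation}\label{dE}
\frac{d\log E}{dT}=\frac{2ik(k^2+\sigma_1-T^2)}{\Delta(T)} .
\end{equation}

\emph{The limit $k\to\infty$.} Deform $\Gamma$ to the curve $T=s+i\delta\sqrt{1+s^2}$, $|T|\le k$, with $s$ real and $\delta>0$ small and fixed, closed by the upper arc of $|T|=k$. Integrating \eqref{dE} vertically gives
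\[
|E/E(\infty)|\le\exp\big(-|k/T|^3/C+C|k/T|\big)
\]
on the curve, and $E/E(\infty)$ is bounded on the arc. Substitute $T=-2^{1/3}k/z$ and put $x_0=2^{2/3}$. By \eqref{dE}, $E/E(\infty)\to e^{i(z^3/3-x_0z)}$. By dominated convergence, $\mathcal I/(k^2E(\infty))$ tends to a nonzero multiple of
\[
\mathcal A=\frac1{2\pi}\int e^{i(z^3/3-x_0z)}\Big(1-\frac{2^{1/3}}{-iz}\Big)^2\frac{dz}{-iz}=\big(\Ai_1-x_0^2\Ai_2+x_0\Ai_3\big)(-x_0).
\]
The contour passes above $0$, and $\Ai_j$ is the $j$-fold integral of the Airy function from $x$ to $\infty$. We have $\Ai_2=-\Ai'-x\Ai_1$, $2\Ai_3=\Ai-x\Ai_2$ and $\Ai_1(0)=\frac13$. With $x_0^3=4$ and the Maclaurin series of $\Ai$, this gives
\begin{align*}
-\mathcal A&=\Ai_1(-x_0)-\tfrac12x_0\Ai(-x_0)-\tfrac12x_0^2\Ai'(-x_0)\\
&=\tfrac13+x_0\Ai(0)\big(\tfrac12-\tfrac56+\tfrac{74}{315}-\cdots\big)+x_0^2|\Ai'(0)|\big(\tfrac12-\tfrac{17}{30}+\tfrac{25}{252}-\cdots\big).
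\end{align*}
Both series alternate, with terms decreasing from the second on. Their sums therefore exceed $-\frac13$ and $-\frac1{15}$. Since $x_0\Ai(0)<0.6$ and $x_0^2|\Ai'(0)|<0.7$, we get $-\mathcal A>0$. Hence $\mathcal I\neq0$ for large $k$, which is the desired contradiction. \hfill$\square$

\section{Discussion}

The results support the two-parameter family proposed in \cite{KACP} as a family of approximate solutions. They also show that a family of exact breathers cannot reduce to the mKdV breathers in the long-wave limit, or to single wave packets over any interval of speeds.

The size of the obstruction suggests why it was not observed. The most oscillatory wave in \cite{KACP} has speed $0.69$ and waveheight $0.34$. Matching these values to $V_0$ gives $\kappa\approx0.97$, $\rho\approx3.7$ and $\eps\approx0.13$, so that $e^{-\pi\rho/2\eps}$ is roughly $10^{-19}$. This comparison is only indicative, since we have not quantified how small $\eps$ must be.

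Several questions remain open. We have not shown that $S$ has no zeros at all. At a zero, Theorem \ref{T3} gives no information, although the resonances with $|n|\geq3$ impose further conditions. The constants in that theorem are not claimed to be uniform as $\kappa\to0$ or $\kappa\to\infty$. Waves made of two or more packets are not excluded, and their radiation might cancel at special parameters. Finally, our arguments do not decide whether an exact breather can occur at large amplitude.

\end{document}
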